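\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A local limit theorem for oscillating random walks\\ in polyhedral media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a local limit theorem for centered oscillating random walks on $\Z^d$, in every dimension. Space is cut into finitely many polyhedral cones, each with its own jump distribution; two half-spaces give Kemperman's model. The transition probabilities are approximated, uniformly in both endpoints and with a polynomial error, by the product of an invariant measure $\lambda$ of the walk and the heat kernel of a diffusion with discontinuous coefficients. In particular $\PP_x[X_n=y]\sim\lambda(y)n^{-\gamma/2}$. The exponent $\gamma$ depends on the cones and on the covariances, and in each dimension $d\ge2$ its values are dense in $(1,+\infty)$. Jumps may be unbounded: for Kemperman's model, any moment of order greater than $2$ suffices.
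\end{abstract}

\noindent 60J10, 60F05, 60J35, 60J60

\noindent Keywords and phrases: local limit theorem, oscillating random walk, invariant measure, diffusion with piecewise constant coefficients

\section{Introduction}

How does heat spread on a space assembled from pieces which are separately well understood? For connected sums of manifolds, A. Grigor'yan and L. Saloff-Coste \cite{GS} answer this question by two-sided bounds on the heat kernel. M. Peign\'e, C. Pham and T. D. Vo \cite{PPV} raise it for Markov chains, and ask for the exact asymptotics of the transition probabilities.

The basic example is the oscillating random walk of J. H. B. Kemperman \cite{Kem}. A hyperplane separates two half-spaces, and the chain uses one jump distribution on each side. More generally, given a partition of $\R^d$ into polyhedral cones $\mathcal C_1,\dots,\mathcal C_\ell$, one sets
\begin{equation}\label{model}
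X_{n+1}=X_n+\xi^{(i)}_{n+1}\qquad\text{if } X_n\in\mathcal C_i,
\end{equation}
where the $(\xi_n^{(i)})_{n\ge1}$ are independent iid sequences in $\Z^d$. Kemperman's definition is multidimensional, but the theory has been developed mostly on the line: see \cite{Kem,RF,Bre} for recurrence, \cite{Vys} for invariant measures and \cite{PV} for the invariance principle. New phenomena occur when $d\ge2$, since a centered walk with bounded jumps may then be recurrent or transient whatever the dimension \cite{PPS,GMMW}.

The following is known about local probabilities.

$\bullet$ \emph{Classical random walks on $\Z^d$.} If the walk is centered, aperiodic and square integrable, then $\PP_x[X_n=y]\sim c\,n^{-d/2}$. If it is killed outside a cone, the exponent depends on the cone, by the work of D. Denisov and V. Wachtel \cite{DW}.

$\bullet$ \emph{Oscillating random walks on $\Z$.} The asymptotics of $\PP_x[X_n=y]$ for fixed $x,y$ are obtained in \cite{PPV} for all signs of the two drifts; see also the recent preprint \cite{EPW}. When both drifts vanish, \cite{PPV} finds $C_y/\sqrt n$, under one-sided moments of order greater than $3$.

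$\bullet$ \emph{Inhomogeneous walks in higher dimension.} S. Mustapha \cite{Mus} gives two-sided Gaussian bounds when the jumps are bounded and symmetric. Exact asymptotics are known in balanced ergodic environments \cite{DG}, where the limit is Brownian, and for chains with densities which approximate a diffusion with regular coefficients \cite{KM}.

In this paper we obtain the local limit theorem for \eqref{model} with centered jumps, for any number of cones and in any dimension. To our knowledge no such theorem was available for $d\ge2$, even for two half-spaces. The decay of the return probabilities is in general not that of any of the pieces. For instance, on $\Z^2$, take the uniform law on $\{0,\pm e_1,\pm e_2,\pm(e_1+e_2)\}$ where $x_1x_2\ge0$, and its mirror image where $x_1x_2<0$. Each law alone gives the order $n^{-1}$. The oscillating walk gives $c\,n^{-3/4}$, and exchanging the two laws gives $c\,n^{-3/2}$.

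The method of \cite{PPV} rests on fluctuation theory and on the compactness of the operator which describes the changes of medium. These tools are not available when several unbounded interfaces meet. We compare the walk with a diffusion instead, at a polynomial rate, so that the errors can be summed over dyadic time scales. This summation constructs the invariant measure and proves the local theorem at once.

Several ideas are borrowed. The induction on the codimension of the faces is that of R. F. Bass and \'E. Pardoux \cite{BP}. The use of Harnack's inequality on spheres around a singular point comes from uniqueness proofs for nondivergence equations, see \cite{CEF}. The invariant measure is obtained as a limit in the way harmonic functions are in \cite{DW}. The main analytic input is L. Escauriaza's Gaussian estimate \cite{Esc}. Non centered jumps, which \cite{PPV} treats on the line, are not considered here.

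\section{Description of the model and hypotheses}\label{statement}

Let $\mathcal H$ be a finite family of hyperplanes through the origin of $\R^d$, $d\geq1$, and let $\Sigma$ be their union. The connected components of $\R^d\setminus\Sigma$ are called the \emph{media}. Every finite partition into polyhedral cones can be refined to one of this form. Let $a$ be a field of symmetric matrices, constant on each medium and equal to $I$ on $\Sigma$, with $\Lambda^{-1}I\le a\le\Lambda I$.

We consider a Markov chain $\mathcal X=(X_n)_{n\ge0}$ on $\Z^d$ with kernel $P(x,x+z)=\mu_x(z)$, and write $p_n(x,y)=\PP_x[X_n=y]$. We fix $\kappa\in(0,1]$, as small as we wish, and introduce the following hypotheses.

\smallskip
{\bf O1.} \emph{Each $\mu_x$ is centered, and its covariance matrix satisfies $\Lambda^{-1}I\le A(x)\le\Lambda I$.}

{\bf O2.} \emph{There is $C$ such that $\|A(x)-a(x)\|\le C(1+\dist(x,\Sigma))^{-\kappa}$ for all $x\in\Z^d$.}

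{\bf O3.} \emph{There are $n_0\ge1$ and $c_0>0$ such that $p_{n_0}(x,x+e)\ge c_0$ for all $x\in\Z^d$ and $e\in\{0,\pm e_1,\dots,\pm e_d\}$.}
\smallskip

Hypotheses {\bf O1} and {\bf O2} hold for \eqref{model} with centered nondegenerate laws of finite variance. They also allow other centered laws in a layer of bounded width along the interfaces. Hypothesis {\bf O3} is a uniform form of irreducibility and aperiodicity.

By \cite{BP}, the martingale problem for $L=\frac12\sum a_{ij}(x)\partial_i\partial_j$ is well posed. We denote by $Z$ the corresponding strong Markov diffusion and by $(Q_t)$ its semigroup. We check in Section~\ref{diffusion} that $Z$ has an invariant Radon measure $W$, unique up to a factor, and that $Q_t(x,dy)=k_t(x,y)W(dy)$ with $k$ continuous and positive. We normalize $W$ by $k_1(0,0)=1$. There is $\gamma>0$ such that
\begin{equation}\label{scaling}
W(rB)=r^\gamma W(B),\qquad k_{r^2t}(rx,ry)=r^{-\gamma}k_t(x,y)
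\end{equation}
for all $r>0$ and all Borel sets $B$. The volume $V(x,r)=W(B(x,r))$ is doubling, so we may fix $D\ge0$ such that
\begin{equation}\label{D}
V(x,r)\le C\,(1+|x-y|/r)^D\,V(y,r)\qquad (x,y\in\R^d,\ r>0).
\end{equation}

\noindent{\bf Moment condition}

{\bf O4.} \emph{With $\bar\mu(z)=\sup_x\mu_x(z)$ and $M=\max(2,D)+\kappa$, one has $\sum_z|z|^M\bar\mu(z)<+\infty$.}

When only finitely many laws occur, this says that each has a moment of order greater than $\max(2,D)$.

\smallskip
\noindent{\bf Notations.} We write $f\preceq g$ if $f\le Cg$, and $f\asymp g$ if $f\preceq g\preceq f$. The positive constants $c,C,\epsilon$ depend only on the model and may change from line to line. We set $B_r=B(0,r)$ and $\|f\|_\alpha=\|f\|_\infty+[f]_\alpha$, where $[f]_\alpha$ is the H\"older seminorm.

\begin{theo}\label{main}
Assume {\bf O1}--{\bf O4}. Then $\mathcal X$ has an invariant measure $\lambda$ with $\lambda(y)\asymp V(y,1)$, and there is $\epsilon>0$ such that, for all $n\ge1$ and $x,y\in\Z^d$,
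\begin{equation}\label{LLT}
\left|\frac{\PP_x[X_n=y]}{\lambda(y)}-k_n(x,y)\right|\preceq\frac{n^{-\epsilon}}{V(x,\sqrt n)}.
\end{equation}
\end{theo}

For $|x-y|\preceq\sqrt n$ we have $k_n(x,y)\asymp1/V(x,\sqrt n)$, so the relative error in this range is $O(n^{-\epsilon})$.

\begin{coro}\label{return}
Assume {\bf O1}--{\bf O4}. Uniformly for $|x|,|y|\le\sqrt n$,
\[
\PP_x[X_n=y]=\frac{\lambda(y)}{n^{\gamma/2}}\left(1+O\Big(\Big(\frac{1+|x|+|y|}{\sqrt n}\Big)^{\epsilon}\Big)\right).
\]
In particular $\mathcal X$ is recurrent if and only if $\gamma\le2$. Moreover, the measures $n^{-\gamma/2}\sum_y\lambda(y)\delta_{y/\sqrt n}$ converge vaguely to $W$.
\end{coro}

\begin{theo}\label{exponent}
The exponents $\gamma$ and $D$ have the following properties.

$\bullet$ \underline{General case}: $\displaystyle\gamma=\int_{B_1}\tr a\;dW\Big/\int_{B_1}\frac{\langle a(x)x,x\rangle}{|x|^2}\,W(dx)$. For each $d\ge2$, the possible values of $\gamma$ form a dense subset of $(1,+\infty)$.

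$\bullet$ \underline{Kemperman's model}: if $\Sigma$ is one hyperplane, with normal $\mathbf n$, then $W(dx)$ is proportional to $dx/\langle a(x)\mathbf n,\mathbf n\rangle$. Hence $\gamma=d$ and one may take $D=0$.

$\bullet$ \underline{Four quadrants}: if $d=2$, $a_{11}=a_{22}=1$ and $a_{12}(x)=\varrho\operatorname{sgn}(x_1x_2)$ with $|\varrho|<1$, then
\[
\gamma=\frac{\pi}{\arccos(-\varrho)}.
\]
The density of $W$ is comparable to $|x|^{\gamma-2}$, and one may take $D=|\gamma-2|$.
\end{theo}

Multiplying $a$ by a constant does not change $\gamma$. The two walks of the introduction thus correspond to $\varrho=\pm1/2$, that is to $\gamma=3/2$ and $\gamma=3$.

\begin{remark}
The order $\max(2,D)$ in {\bf O4} cannot be lowered in general. Take four quadrants with $\gamma>4$, so that $D=\gamma-2>2$, and a single law $\mu$ in the first quadrant. If $\lambda(x)\asymp(1+|x|)^D$ is invariant, the equation $\lambda P(0)=\lambda(0)$ forces $\sum_{x_1,x_2>0}|x|^D\mu(-x)<+\infty$. This can fail for a law $\mu$ having all moments of order less than $D$.
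\end{remark}

Section~\ref{diffusion} is devoted to the diffusion $Z$, and Section~\ref{approx} compares it with discrete martingales. In Section~\ref{regularity} we deduce regularity estimates for $\mathcal X$. Theorem~\ref{main} and its corollary are proved in Section~\ref{proofmain}, and Theorem~\ref{exponent} in Section~\ref{proofexp}.

\section{On the limiting diffusion and its heat kernel}\label{diffusion}

\subsection{Gaussian bounds and H\"older continuity}

For a Markov semigroup $(R_t)$ on $\R^d$, or on $\Z^d$ with integer times, set
\[
\omega(t,r)=\sup_{|x-x'|_1\le r}\|R_t(x,\cdot)-R_t(x',\cdot)\|_{TV}\in[0,1],
\]
where $|\cdot|_1$ is the $\ell^1$ norm. The next lemma is a form of Nash's oscillation argument \cite{FS}. On $\Z^d$, the numbers $r$ and $C_0$ in it are positive integers.

\begin{lemma}\label{nash}
Suppose that $\int|y-x|_1R_t(x,dy)\le C_0\sqrt t$ and $\omega(C_0r^2,r)\le1-c$ for all $x,t,r$. Then $\omega(t,r)\preceq(r/\sqrt t)^\beta$ for some $\beta\in(0,1)$, with constants depending only on $C_0$ and $c$.
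\end{lemma}

\begin{proof}
The function $\omega$ is nonincreasing in $t$, and $\omega(t,jr)\le j\,\omega(t,r)$ for integers $j$. Let $|x-x'|_1\le r$. Couple the positions $Y,Y'$ at time $C_0r^2$ so that $\PP[Y\ne Y']\le1-c$. For any integer $J\geq1$, the distance between $R_t(Y,\cdot)$ and $R_t(Y',\cdot)$ is at most
\[
\Big({\bf 1}_{[Y\ne Y']}+\frac{|Y-Y'|_1}{Jr}\Big)\,\omega(t,Jr).
\]
Since $\E|Y-Y'|_1\preceq r$, a large $J$ gives $\omega(t+C_0r^2,r)\le(1-c/2)\,\omega(t,Jr)$. By iteration, $\omega(t,r)\le(1-c/2)^j$ as soon as $t\ge C_0r^2J^{2j}$.
\end{proof}

\begin{prop}\label{kernel}
There are a Radon measure $W$, a continuous function $k$ and $\alpha\in(0,1)$ with the following properties.

(a) $Q_t(x,dy)=k_t(x,y)W(dy)$ and $\int k_t(x,y)W(dx)=1$.

(b) $0<V(x,2r)\preceq V(x,r)$, and
\[
\frac{e^{-C|x-y|^2/t}}{V(x,\sqrt t)}\preceq k_t(x,y)\preceq G_t(x,y):=\frac{e^{-c|x-y|^2/t}}{V(x,\sqrt t)}.
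\]

(c) If $|x-x'|,|y-y'|\le\sqrt t$ and $|t-t'|\le t/2$, then
\[
|k_{t'}(x',y')-k_t(x,y)|\preceq\Big(\frac{|x-x'|+|y-y'|+|t-t'|^{1/2}}{\sqrt t}\Big)^\alpha G_t(x,y).
\]

(d) Every invariant Radon measure of $(Q_t)$ is a multiple of $W$, and \eqref{scaling} holds with $\gamma>0$. Moreover $W(\Sigma)=0$, and $\int L\varphi\,dW=0$ for all $\varphi\in C_c^\infty(\R^d)$.
\end{prop}

\begin{proof}
First replace $a$ by a mollification. For smooth coefficients, Escauriaza \cite{Esc} shows that $L^*W=0$ has a positive solution on $\R^d$ for which the fundamental solution is $k_t(x,y)W(y)$ and (b) holds, with constants depending only on $d$ and $\Lambda$. (For $d=1$, $W=1/a$ and these are Aronson's bounds.) An integration by parts gives the second identity in (a).

By (b), Lemma~\ref{nash} applies to $Q_t$ and to the dual Markov semigroup $k_t(x,y)W(dx)$. The Chapman--Kolmogorov equation at time $t/2$ then gives
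\[
|k_t(x,y)-k_t(x',y)|\preceq(|x-x'|/\sqrt t)^\beta\big/V(y,\sqrt t),
\]
and the symmetric bound in $y$. Increments in time are treated by writing $k_{t+s}(x,y)=\int Q_s(x,dz)k_t(z,y)$. Taking the geometric mean with the upper bound in (b), and decreasing $c$, we get (c) with $\alpha=\beta/2$.

Now let the mollification parameter tend to $0$, with $W(B_1)=1$. Along a subsequence, the measures converge vaguely and the kernels locally uniformly. The diffusions converge in law to $Z$, since by Krylov's estimate \cite[Chapters V and VI]{Bass} every limit point solves the martingale problem for $L$. Thus (a)--(c) hold for $a$.

Let $W'$ be an invariant Radon measure. It has a density $\phi$ with respect to $W$, and $\phi(y)=\int k_t(x,y)W'(dx)$ for all integers $t\geq 1$ and almost all $y$. By (b) there is an integer $J$ such that $k_{Jt}(x,y')\ge c\,k_t(x,y)$ for all $x$ when $t\ge|y-y'|^2$. Hence $\operatorname{ess\,inf}\phi\ge c\operatorname{ess\,sup}\phi$. Applying this to $W'-(\operatorname{ess\,inf}\phi)W$ shows that $\phi$ is constant.

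The process $r^{-1}Z_{r^2t}$ solves the same martingale problem as $Z$. So $W(r\,\cdot)$ is a multiple of $W$, and \eqref{scaling} follows; $\gamma>0$ because $W$ has full support. By Krylov's estimate $Z$ spends no time on $\Sigma$, whence $W(\Sigma)=0$. Finally, integrate $Q_t\varphi-\varphi=\int_0^tQ_uL\varphi\,du$ against $W$.
\end{proof}

Integrating (b) and (c) against $f$, or against $f-f(x)$, gives
\begin{equation}\label{holderQ}
[Q_tf]_\alpha\preceq\min\big(t^{-\alpha/2}\|f\|_\infty,\ [f]_\alpha\big).
\end{equation}
The exponent $\alpha$ may be decreased at will.

\subsection{The behavior near the vertex}

We use the Krylov--Safonov estimates \cite[Section V.7]{Bass}. A bounded function which is harmonic for $Z$ in a ball is H\"older continuous in the concentric ball of half the radius. If it is nonnegative, its values there are comparable. The constants are scale invariant.

Call a continuous function $v$ \emph{admissible} if $|v|\le1$ and $Q_tv-v=\int_0^tQ_ug\,du$ for all $t$, for some Borel function $g$ with $|g|\le1$. Then $v(Z_t)-\int_0^tg(Z_u)du$ is a martingale, and every $Q_tv$ is admissible.

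For small $\rho>0$, let $T_\rho$ be the hitting time of $\overline{B_\rho}$, and set
\[
H(x)=\PP_x[Z\text{ leaves }B_1\text{ before }T_\rho],\qquad\theta_\rho=\inf\{H(x):2\rho\le|x|\le3\rho\}.
\]
Optional stopping for $\langle Z_t,x/|x|\rangle$ gives
\begin{equation}\label{Hlow}
H(x)\ge|x|-\rho\quad(|x|\le1),\qquad\text{hence}\qquad\theta_\rho\ge\rho.
\end{equation}
Heuristically, $Z$ returns to $B_\rho$ about $1/\theta_\rho$ times per unit of time. The next lemma shows that the oscillation of $v$ on $B_\rho$ is small enough to be paid that many times.

\begin{lemma}\label{vertex}
Let $d\ge2$. There is $\beta\in(0,1)$ such that, for all admissible $v$ and all small $\rho$,
\[
\sup_{B_{3\rho}}|v-v(0)|\preceq\rho^\beta\theta_\rho.
\]
\end{lemma}

\begin{proof}
Set $u=v-v(0)$ and $\Omega=\sup_{B_\rho}|u|$, and let $S_r$ be the sphere of radius $r$. Let $\Gamma(r)\ge0$ be the least number such that $|u|\le\Omega+\Gamma(r)H$ on $S_r$. Then $\Gamma(1)\le2$.

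Fix $r\in[4\rho,1]$. Let $\tilde u(x)$ be the expectation of $u$ at the exit point of $Z$ from the annulus $\{\rho<|x|<r\}$. Then $|u-\tilde u|\preceq r^2$, and the two functions
\[
F_\pm=\Omega+\Gamma(r)H\pm\tilde u
\]
are nonnegative and harmonic in the annulus. Since $u(0)=0$, the mean of $u$, hence of $\tilde u$, under the exit law of $B_{r/2}$ from $0$ is $O(r^2)$. Therefore
\[
\sup_{S_{r/2}}F_\pm\ge\Gamma(r)\inf_{S_{r/2}}H-Cr^2 .
\]
The sphere $S_{r/2}$ is connected, so Harnack's inequality for $F_\pm$ and $H$ gives $F_\pm\ge c\,\Gamma(r)H-Cr^2$ on it. As $H\ge r/4$ there by \eqref{Hlow}, we obtain
\[
\Gamma(r/2)\le(1-c)\Gamma(r)+Cr.
\]
Hence $\Gamma(r)\preceq r^\beta$ for dyadic $r\in[2\rho,1]$, with some $\beta\in(0,1)$.

Take a dyadic $r\in[J\rho,2J\rho)$, where $J\geq 4$ is a constant, and set $U=\sup_{B_r}|u|$. On $B_r$, the function $u$ is within $Cr^2$ of the harmonic extension of its boundary values. The maximum principle and the H\"older estimate give
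\[
U\le\Omega+Cr^\beta\sup_{S_r}H+Cr^2,\qquad\Omega\le CJ^{-\epsilon}U+Cr^2.
\]
Fix $J$ so that $CJ^{-\epsilon}\le1/2$. Then $U\preceq\rho^\beta\sup_{S_r}H+\rho^2$. Harnack's inequality gives $\sup_{S_r}H\preceq\theta_\rho$, and $\rho^2\le\rho^\beta\theta_\rho$ by \eqref{Hlow}.
\end{proof}

\section{On the approximation of the diffusion by martingales}\label{approx}

\subsection{A class of martingales}

For small $\delta>0$, a \emph{$\delta$-walk} is an $\R^d$-valued martingale $(\xi_t)_{t\in h\mathbb N}$, with a time step $h\le\delta^3$ and increments bounded by $\delta$. We require that the conditional covariance $hA_t$ of $\xi_{t+h}-\xi_t$ satisfy
\[
(2\Lambda)^{-1}I\le A_t\le2\Lambda I,\qquad\|A_t-a(\xi_t)\|\le\delta\quad\text{whenever }\dist(\xi_t,\Sigma)\ge\delta.
\]
Conditionally on the past, the future of a $\delta$-walk is a $\delta$-walk. A $\delta$-walk defined up to a stopping time can be continued with the increments $\sqrt h\,a(\xi_t)^{1/2}\varepsilon$, where $\varepsilon$ is a vector of independent signs.

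\begin{theo}\label{rate}
There is $\epsilon>0$ such that, for every $\delta$-walk started at any $x$ and every $t\in h\mathbb N\cap[0,1]$,
\[
|\E f(\xi_t)-Q_tf(x)|\preceq\delta^\epsilon\|f\|_\alpha .
\]
\end{theo}

By mollification, replacing $\|f\|_\alpha$ by another H\"older norm or by the $C^3$ norm gives an equivalent statement; only $\epsilon$ changes. It is also enough to treat admissible functions $v$ with $\|v\|_\alpha\le1$. Indeed, if $\|f\|_\alpha\le1$ and $0<\sigma<1$, then $f_\sigma=\sigma^{-1}\int_0^\sigma Q_uf\,du$ is within $C\sigma^{\alpha/2}$ of $f$, and $c\,\sigma f_\sigma$ is such a function. One then takes for $\sigma$ a small power of $\delta$.

We fix $s\in h\mathbb N$ with $\delta^\eta\le s\le2\delta^\eta$, where the small exponent $\eta>0$ is chosen last. At a cost $Cs^{\alpha/2}$, we may assume that $t=Ns$ with $N$ an integer. Write $x_j=\xi_{js}$, and let $\E_j$ be the conditional expectation at time $js$. For a test function $v$, set
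\[
v_j=Q_{(N-j)s}v,\qquad\Delta_jF=\E_jF(x_{j+1})-Q_sF(x_j).
\]
Then
\begin{equation}\label{telescope}
\E v(\xi_t)-Q_tv(x)=\sum_{j<N}\E\,\Delta_jv_{j+1}.
\end{equation}

\begin{lemma}\label{basic}
For $r\ge\sqrt s$,
\[
\PP\Big[\max_{u\le s}|\xi_u-\xi_0|\ge r\Big]\preceq e^{-cr/\sqrt s},\qquad
\E\,\#\{j<N:\dist(x_j,\Sigma)\le r\}\preceq r/s.
\]
The first bound also holds for $Z$.
\end{lemma}

\begin{proof}
The first bound is the exponential martingale inequality with parameter $1/\sqrt s\le1/\delta$. For the second, let $\zeta_j$ be the coordinate of $x_j$ normal to a hyperplane of $\mathcal H$, and let $\varphi(\zeta)=(r^2+\zeta^2)^{1/2}$. The increments of $\zeta_j$ are conditionally centered, with variance $\asymp s$ and fourth moment $\preceq s^2$. The function $\varphi$ is convex, and $\varphi''\ge c/r$ on $[-2r,2r]$. So $\E_j\varphi(\zeta_{j+1})-\varphi(\zeta_j)$ is nonnegative, and it is at least
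\[
c\,r^{-1}\,\E_j\min\big((\zeta_{j+1}-\zeta_j)^2,s\big)\ge c's/r\qquad\text{when }|\zeta_j|\le r.
\]
On the other hand $\E\varphi(\zeta_N)-\varphi(\zeta_0)\preceq1$, since $\varphi$ is $1$-Lipschitz.
\end{proof}

\subsection{Proof of Theorem \ref{rate}}

We argue by induction on the rank $m$ of $\mathcal H$, which is the codimension of the intersection of its hyperplanes. For each $m\geq1$ we treat $d=m$ first, then $d>m$.

If $m=0$, the matrix $a$ is constant and $Q_t$ contracts the $C^3$ norm. By Taylor's formula each time step $h$ produces an error $O(h\delta\|f\|_{C^3})$, which proves the theorem. Assume now that $m\ge1$ and that the theorem holds for smaller ranks.

\smallskip
$\bullet$ \underline{Localization.} Suppose that $r\ge\sqrt s$ and that the family $\mathcal H'$ of those hyperplanes which meet $B(x_j,2r)$ has rank less than $m$. Then
\begin{equation}\label{local}
|\Delta_jF|\preceq\big(\delta^\epsilon+e^{-cr/\sqrt s}\big)\|F\|_\alpha .
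\end{equation}
Indeed, on this ball $a$ coincides with a field $a'$ which is constant on the media of $\mathcal H'$; we set $a'=I$ on those which miss the ball. Follow $\xi$ until it leaves $B(x_j,r)$, and continue it as a $\delta$-walk for $(\mathcal H',a')$. The diffusions associated with $a$ and $a'$ have the same law until they leave this ball. So \eqref{local} follows from the induction hypothesis and Lemma~\ref{basic}. The constants are uniform because finitely many pairs $(\mathcal H',a')$ occur.

\smallskip
$\bullet$ \underline{A sufficient condition.} Suppose that $\|v\|_\alpha\preceq1$ and that, for every position $x_j$,
\begin{equation}\label{onestep}
|\Delta_jv_{j+1}|\preceq s^{(1+\alpha)/2}+\delta^\epsilon .
\end{equation}
Take $r=s^{1/2-\alpha/4}$. In \eqref{telescope}, use \eqref{local} when $\dist(x_j,\Sigma)>2r$ and \eqref{onestep} otherwise. By \eqref{holderQ} and Lemma~\ref{basic}, the total is at most a constant times
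\[
s^{-1}\big(\delta^\epsilon+e^{-cs^{-\alpha/4}}\big)+s^{\alpha/4}.
\]
This is bounded by a positive power of $\delta$ when $\eta$ is small.

\smallskip
$\bullet$ \underline{The case $d=m=1$.} Let $v$ be admissible, and let $g_j$ be the function associated with $v_j$. If $\frac12a\varphi''=g_j$, then $(v_j-\varphi)(Z_u)$ is a local martingale, so $v_j-\varphi$ is affine. Hence $|v_j''|\preceq1$ and $|\Delta_jv_{j+1}|\preceq s$, which gives \eqref{onestep}.

\smallskip
$\bullet$ \underline{The case $d=m\ge2$.} Let $v$ be admissible with $\|v\|_\alpha\le1$, and set $\rho=s^{1/4}$. We modify $v_j$ into an approximate supersolution which is constant near the origin.

Let $\phi(x)=\E_xe^{-T_\rho}$. It satisfies $Q_s\phi\le e^s\phi$ and $\phi=1$ on $B_\rho$. Moreover $1-\phi\ge cH$, because from $S_1$ the diffusion needs, with probability at least $1/2$, a time bounded below to reach $B_{1/2}$. The function $b=Q_s\phi$ thus satisfies
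\[
0\le b\le1,\qquad Q_sb\le e^sb,\qquad\|b\|_\alpha\preceq s^{-1/2},\qquad b\le\phi+2s.
\]
By Lemma~\ref{basic}, $b_*:=\inf_{B_{\rho/2}}b\ge1-s$ for small $s$. Since $\theta_\rho\ge\rho=s^{1/4}$, it follows that
\[
b\le b_*-c_1\theta_\rho\quad\text{on the shell }\{2\rho\le|x|\le3\rho\},
\]
for some $c_1>0$. By Lemma~\ref{vertex}, $|v_j-v_j(0)|\le\Omega:=C\rho^\beta\theta_\rho$ on $B_{3\rho}$, for all $j$. Set
\[
K_j=\frac{2\Omega}{c_1\theta_\rho}\,e^{1-js},\qquad\Phi_j=v_j+K_jb,\qquad q_j=v_j(0)-\Omega+K_jb_*.
\]
Then $K_j\preceq\rho^\beta$, $Q_s\Phi_{j+1}\le\Phi_j$ and $|q_{j+1}-q_j|\preceq s$. Furthermore $\Phi_j\ge q_j$ on $B_{\rho/2}$, and $\Phi_j\le q_j$ on the shell. Define
\[
\Psi_j=\min(\Phi_j,q_j)\ \text{ on }B_{3\rho},\qquad\Psi_j=\Phi_j\ \text{ elsewhere}.
\]
Everywhere, $\Psi_j\le\Phi_j$ and $|\Psi_j-v_j|\preceq\rho^\beta$. At each step one of two situations occurs.

(i) \emph{$|x_j|\ge\rho/2$ and $\Psi_j(x_j)=\Phi_j(x_j)$.} For any subfamily of rank $d$, some hyperplane is at distance at least $c|x_j|$ from $x_j$. So \eqref{local} applies with $r=c'\rho$, and
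\[
\E_j\Psi_{j+1}(x_{j+1})\le\E_j\Phi_{j+1}(x_{j+1})\le\Psi_j(x_j)+Cs^{-1/2}\big(\delta^\epsilon+e^{-c/\rho}\big).
\]

(ii) \emph{$|x_j|<2\rho$ and $\Psi_j(x_j)=q_j$.} Then $x_{j+1}\in B_{3\rho}$ except with probability $Ce^{-c/\rho}$, so
\[
\E_j\Psi_{j+1}(x_{j+1})\le q_{j+1}+Ce^{-c/\rho}\le\Psi_j(x_j)+Cs.
\]

By Lemma~\ref{basic}, the expected number of steps of type (ii) is $O(\rho/s)$. Summing over $j$ gives
\[
\E v(\xi_t)-Q_tv(x)\le C\Big(\rho^\beta+\rho+s^{-3/2}\big(\delta^\epsilon+e^{-c/\rho}\big)\Big).
\]
We take $\eta$ small and apply the same bound to $-v$.

\smallskip
$\bullet$ \underline{The case $d>m$.} Choose orthonormal coordinates $x=(x',x'')\in\R^{d-m}\times\R^m$ in which the hyperplanes and $a$ depend only on $x''$. The components $\xi''$ and $Z''$ are a $\delta$-walk and the diffusion for a family of rank $m$ in $\R^m$. The theorem is already proved for them.

Let $\|v\|_{C^3}\le1$ and $F=v_{j+1}$. The semigroup commutes with translations in $x'$. So, by \eqref{holderQ}, $F$ and $\nabla_{x'}F$ have bounded H\"older norms and $\nabla_{x'}^2F$ is bounded. Hence
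\[
F(x+z)=F(x',x''+z'')+\nabla_{x'}F(x)\cdot z'+O\big(|z'||z''|^\alpha+|z'|^2\big).
\]
Take $x=x_j$, and for $z$ the increment of $\xi$, then of $Z$, over time $s$. The two expectations of the first term differ by $O(\delta^\epsilon)$. The second term is centered in both cases, and the remainder has expectation $O(s^{(1+\alpha)/2})$. This is \eqref{onestep}, and the induction is complete. \qed

\subsection{Application to the walk $\mathcal X$}

\begin{coro}\label{weak}
For each $\beta\in(0,1]$ there is $\epsilon>0$ such that, for $n\geq 1$, $0\le j\le n$, $x\in\Z^d$ and $f:\R^d\to\R$,
\begin{equation}\label{weakrate}
|P^jf(x)-Q_jf(x)|\preceq n^{-\epsilon}\big(\|f\|_\infty+n^{\beta/2}[f]_\beta\big).
\end{equation}
\end{coro}

\begin{proof}
We may assume $n$ large. Take $h=1/n$, $\delta=n^{-\eta}$ with $\eta$ small, and $R=\delta\sqrt n/2$. Let $\tau$ be the time of the first jump of $\mathcal X$ longer than $R$. Up to time $\tau\wedge n$, replace jumps longer than $R$ by $0$, subtract the conditional means and divide by $\sqrt n$. This defines a martingale $\xi_{i/n}$ started at $x/\sqrt n$, with increments bounded by $\delta$.

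By {\bf O4}, truncation changes each mean by $O(R^{-1-\kappa})$ and each covariance by $O(R^{-\kappa})$, and $\PP[\tau\le n]\preceq nR^{-2-\kappa}$. For small $\eta$, these bounds give $\PP[\tau\le n]\le\delta$ and
\[
|\xi_{i/n}-X_i/\sqrt n|\le\delta/2\qquad(i<\tau,\ i\le n).
\]
If in addition $\dist(\xi_{i/n},\Sigma)\ge\delta$, then $X_i$ lies in the same medium, at distance at least $R$ from $\Sigma$. By {\bf O1} and {\bf O2}, $\xi$ therefore satisfies the conditions of a $\delta$-walk up to time $(\tau\wedge n)/n$, and we continue it as such. It remains to apply Theorem~\ref{rate} to $f(\sqrt n\,\cdot)$ and to rescale.
\end{proof}

\section{On the regularity of the transition probabilities of $\mathcal X$}\label{regularity}

\subsection{Dependence on the starting point}

We first carry the weak estimate \eqref{weakrate} down to the scale of the lattice.

\begin{prop}\label{TV}
There is $\beta\in(0,1)$ such that $\|P^n(x,\cdot)-P^n(x',\cdot)\|_{TV}\preceq(|x-x'|/\sqrt n)^\beta$.
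\end{prop}

\begin{proof}
By {\bf O1} and Lemma~\ref{nash}, it suffices to prove that $\omega(Cr^2,r)\le1-c$ for all integers $r\ge1$.

Let $1\le\rho\le\sqrt m$ and $|x-x'|_1\le r$. Take a partition of unity $(\phi_i)$ of $\R^d$ such that each $\phi_i$ has a support of $\ell^1$ diameter at most $\rho$, and every sum $f=\sum\pm\phi_i$ is $C/\rho$-Lipschitz. Set $\nu_i=P^m\phi_i(x)$ and $\nu_i'=P^m\phi_i(x')$. For a suitable choice of signs, $\sum|\nu_i-\nu'_i|=P^mf(x)-P^mf(x')$. By \eqref{holderQ} and \eqref{weakrate} with $\beta=1$, half of this sum is at most
\[
e(m,r,\rho):=C(r/\sqrt m)^\alpha+Cm^{-\epsilon}\sqrt m/\rho .
\]
We keep this value of $\epsilon\le1$ fixed until the end of the proof.

Couple two indices with laws $\nu$ and $\nu'$ maximally. Given that the first index is $i$, draw a point from the law $\phi_i(y)p_m(x,y)/\nu_i$, and proceed likewise for the second. This couples $P^m(x,\cdot)$ and $P^m(x',\cdot)$ so that the two points are within distance $\rho$ with probability at least $1-e(m,r,\rho)$. Therefore
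\begin{equation}\label{couple}
1-\omega(n+m,r)\ge\big(1-\omega(n,\rho)\big)\big(1-e(m,r,\rho)\big).
\end{equation}

For $r=2\rho$ and $m=\lceil\rho^{2+\epsilon}\rceil$, we have $e\preceq\rho^{-\epsilon\alpha/2}$. By {\bf O3}, $\omega(n_0\rho_0,\rho_0)\le1-c_0^{\rho_0}$ for every integer $\rho_0$. Start from a large $\rho_0$ and iterate \eqref{couple} along $\rho=2^i\rho_0$. The product of the factors $1-e$ is bounded below, so
\[
\omega(\lceil C\rho^{2+\epsilon}\rceil,\rho)\le1-c\qquad\text{for all }\rho\ge1.
\]
Apply \eqref{couple} once more, with $\rho=r^{2/(2+\epsilon)}$ and $m=Jr^2$. Now $e\le CJ^{-\alpha/2}+CJ^{1/2}r^{-\epsilon}$, which is less than $1/2$ when $J$, and then $r$, is large. This proves the claim for large $r$. The remaining values are covered by {\bf O3}.
\end{proof}

\subsection{Long jumps}

Given $n\geq1$, set $\ell=\lceil\sqrt n\,\rceil$ and tile $\R^d$ by the cubes $\square_i=\ell\,(i+[0,1)^d)$, $i\in\Z^d$. A function on $\Z^d$ is identified with the step function $x\mapsto f(\lfloor x\rfloor)$. For $f$ on $\R^d$, set
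\[
\|f\|_{(n)}=\sum_iW(\square_i)\sup_{\square_i}|f| .
\]
By doubling and \eqref{D}, $W(\square_{i+v})\preceq(1+|v|)^DW(\square_i)$. Also, $\|\cdot\|_{(n)}\asymp\|\cdot\|_{(n')}$ when $n\asymp n'$, and
\begin{equation}\label{normlow}
\|f\|_{L^1(W)}\le\|f\|_{(n)},\qquad V(x,\sqrt n)|f(x)|\preceq\|f\|_{(n)}.
\end{equation}
For $t\asymp n$ we have $\|G_t(\cdot,y)\|_{(n)}\preceq1$, and hence
\begin{equation}\label{smooth}
\|Q_tf\|_{(n)}\preceq\|f\|_{L^1(W)} .
\end{equation}

\begin{lemma}\label{cubes}
For each $n$ there is $\mathcal K:\Z^d\to\R^+$, with $\sum_v(1+|v|)^M\mathcal K(v)\preceq1$ uniformly in $n$, such that
\[
P^j(x,\square_{i+v})\le\mathcal K(v),\qquad Q_j(x,\square_{i+v})\le\mathcal K(v)\qquad(x\in\square_i,\ 0\le j\le8n).
\]
\end{lemma}

\begin{proof}
For $Q_j$ this follows from Proposition~\ref{kernel}(b). For a nonnegative kernel $R$ on $\Z^d$, set $\widehat R(v)=\sup_i\sup_{x\in\square_i}R(x,\square_{i+v})$. Then $\widehat{RR'}\le\widehat R*\widehat{R'}$, and the norm of $\ell^1((1+|v|)^M)$ is submultiplicative for convolution.

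Write $P=P_0+P_1$, where $P_1$ contains the jumps longer than $\ell$. A given jump $z$ contributes to at most $2^d$ values of $v$. So, by {\bf O4}, the norm of $\widehat{P_1}$ is at most $C\sum_{|z|>\ell}(|z|/\ell)^M\bar\mu(z)\preceq1/n$.

For a unit vector $\mathbf u$, hypothesis {\bf O1} gives
\[
\sum_{|z|\le\ell}\mu_x(z)e^{\langle\mathbf u,z\rangle/\ell}\le1+\frac1\ell\sum_{|z|>\ell}|z|\mu_x(z)+\frac1{\ell^2}\sum_z|z|^2\mu_x(z)\le1+\frac Cn .
\]
Hence $\widehat{P_0^j}(v)\le E(v):=Ce^{-|v|}$ for $j\le8n$. The expansion of $(P_0+P_1)^j$ has at most $(8n)^l/l!$ terms with $l$ factors $P_1$. Thus
\[
\widehat{P^j}\le\sum_{l\ge0}\frac{(8n)^l}{l!}\,E*(\widehat{P_1}*E)^{*l},
\]
and the right side has bounded norm.
\end{proof}

Since $M\ge D+\kappa$, the lemma implies that, for $j\le8n$ and $R>0$,
\begin{equation}\label{tails}
\|P^jf\|_{(n)}\preceq\|f\|_{(n)},\qquad\sum_{|v|>R}W(\square_{i-v})\,\mathcal K(v)\preceq R^{-\kappa}\,W(\square_i).
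\end{equation}
The second bound also holds for $\mathcal K*\mathcal K$.

\subsection{Approximation in the weighted norm}

\begin{prop}\label{key}
There is $\epsilon>0$ such that, for $f:\Z^d\to\R$, $n\geq1$ and $0\le j\le7n$,
\[
\|P^jP^nf-Q_jP^nf\|_{(n)}\preceq n^{-\epsilon}\|f\|_{(n)} .
\]
\end{prop}

\begin{proof}
By linearity we may assume that $|f|\le1$ and that $f$ vanishes outside one cube $\square_i$. We must then prove the bound $n^{-\epsilon}W(\square_i)$.

Decrease $\alpha$ so that it does not exceed the exponent of Proposition~\ref{TV}. That proposition shows that $P^nf$ extends from $\Z^d$ to a function $F$ on $\R^d$ with $|F|\le1$ and $[F]_\alpha\preceq n^{-\alpha/2}$. This extension is within $Cn^{-\alpha/2}$ of the step function $P^nf$. By \eqref{holderQ}, $Q_jF$ varies by $O(n^{-\alpha/2})$ on unit cubes. So Corollary~\ref{weak}, applied with $7n$ in place of $n$, gives
\[
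\|P^jP^nf-Q_jP^nf\|_\infty\preceq n^{-\epsilon}.
\]
Use this on the cubes $\square_{i-v}$ with $|v|\le R$, where $R\geq1$. On the other cubes, both terms are bounded by $\mathcal K*\mathcal K(v)$. By \eqref{tails}, the norm is at most $C(n^{-\epsilon}R^{d+D}+R^{-\kappa})W(\square_i)$. We take for $R$ a small power of $n$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Fix $y\in\Z^d$; all constants below are independent of $y$. Set $w(y)=W(y+[0,1)^d)\asymp V(y,1)$ and
\[
u_n=p_n(\cdot,y),\qquad I_n=I_n(y)=\int u_n\,dW=\sum_xw(x)p_n(x,y),\qquad S_n=\|u_n\|_{(n)}.
\]
Proposition~\ref{key} with $f=u_n$ reads
\begin{equation}\label{step}
\|u_l-Q_{l-2n}u_{2n}\|_{(n)}\preceq n^{-\epsilon}S_n\qquad(2n\le l\le9n).
\end{equation}

\subsection{A uniform bound}

Take $l=4n$ in \eqref{step}. The invariance of $W$, \eqref{normlow} and \eqref{smooth} give
\[
I_{4n}\le I_{2n}+Cn^{-\epsilon}S_n,\qquad S_{4n}\le C_1\big(I_{2n}+n^{-\epsilon}S_n\big).
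\]
So the numbers $U_i=\max_{l\le i}\max(I_{2^l},S_{2^l}/C_1)$ satisfy $U_{i+2}\le(1+C2^{-i\epsilon})U_{i+1}$. Since $\|u_0\|_{(1)}=w(y)$, we have $U_1\preceq w(y)$ by \eqref{tails}. Therefore $U_i\preceq w(y)$ for all $i$. Using \eqref{tails} between consecutive powers of $2$, we get
\begin{equation}\label{apriori}
I_n\le S_n\preceq w(y)\qquad(n\ge1).
\end{equation}

\subsection{Construction of the invariant measure}

Let $m\ge2$ be a power of $2$, and let $l\ge m$. Apply \eqref{step} between the successive times $m,2m,4m,\dots,l$. As $Q_t$ is a contraction of $L^1(W)$, the errors add up to
\begin{equation}\label{L1}
\|u_l-Q_{l-m}u_m\|_{L^1(W)}\preceq m^{-\epsilon}w(y).
\end{equation}
In particular $|I_l-I_m|\preceq m^{-\epsilon}w(y)$. Hence $\lambda(y):=\lim_nI_n(y)$ exists, and
\begin{equation}\label{lambda}
\lambda(y)\preceq w(y),\qquad|I_n(y)-\lambda(y)|\preceq n^{-\epsilon}w(y).
\end{equation}
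We have $I_{n+1}(y)=\sum_zI_n(z)P(z,y)$, with $I_n(z)\preceq w(z)$ and $\sum_zw(z)P(z,y)=I_1(y)<+\infty$. Dominated convergence gives $\lambda P=\lambda$.

It remains to bound $\lambda$ from below. By Chebyshev's inequality there is $J$ such that $P^n(x,B)\ge1/2$ for $B=B(y,J\sqrt n)$ and all $x\in B(y,\sqrt n)$. Hence
\[
\sum_{z\in B}I_n(z)=\sum_xw(x)P^n(x,B)\ge c\,V(y,\sqrt n).
\]
By \eqref{lambda} and doubling, $\lambda(B)\ge(c-Cn^{-\epsilon})V(y,\sqrt n)$. Fix $n$ large, independently of $y$. Invariance and {\bf O3} give $\lambda(z)\preceq\lambda(y)$ for $z\in B$. We conclude that $\lambda(y)\asymp w(y)$.

\subsection{End of the proof}

For bounded $n$, \eqref{LLT} follows from \eqref{apriori}, \eqref{normlow} and Proposition~\ref{kernel}(b). Let $n$ be large, and let $m$ be a power of $2$ with $2\le m\le n^{1/4}$. Let $l$ be the power of $2$ in $(n/4,n/2]$, and write
\[
u_n-Q_{n-m}u_m=(u_n-Q_{n-l}u_l)+Q_{n-l}(u_l-Q_{l-m}u_m).
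\]
We bound the first term by \eqref{step} and \eqref{apriori}, and the second by \eqref{smooth} and \eqref{L1}. This gives
\begin{equation}\label{one}
\|u_n-Q_{n-m}u_m\|_{(n)}\preceq m^{-\epsilon}w(y).
\end{equation}

Next,
\[
Q_{n-m}u_m-I_m\,k_n(\cdot,y)=\int\big(k_{n-m}(\cdot,z)-k_n(\cdot,y)\big)\,u_m(z)\,W(dz).
\]
By Proposition~\ref{kernel}, the norm $\|\cdot\|_{(n)}$ of the bracket is $O(1)$ for all $z$, and $O(n^{-\alpha/4})$ for $|z-y|\le n^{1/4}$. Apply Lemma~\ref{cubes} and \eqref{tails} at scale $m$, to the cube $\square$ containing $y$:
\[
\int_{|z-y|>n^{1/4}}u_m\,dW\preceq\Big(\frac{\sqrt m}{n^{1/4}}\Big)^\kappa W(\square)\preceq m^{(\kappa+d+D)/2}\,n^{-\kappa/4}\,w(y).
\]
Take $m$ of order $n^\eta$, with $\eta$ small. Combining these bounds with \eqref{one} and \eqref{lambda}, we obtain
\[
\|p_n(\cdot,y)-\lambda(y)k_n(\cdot,y)\|_{(n)}\preceq n^{-\epsilon}w(y).
\]
Since $w(y)\asymp\lambda(y)$, the second inequality in \eqref{normlow} gives \eqref{LLT}. \qed

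\begin{proof}[Proof of Corollary \ref{return}]
By \eqref{scaling}, $k_n(x,y)=n^{-\gamma/2}k_1(x/\sqrt n,y/\sqrt n)$, and $V(x,\sqrt n)\asymp n^{\gamma/2}$ for $|x|\le\sqrt n$. The expansion follows from \eqref{LLT}, Proposition~\ref{kernel}(c) and $k_1(0,0)=1$. The recurrence criterion is obtained by summing over $n$.

Let $f$ be Lipschitz with compact support, and set $g=f/k_1(0,\cdot)$, which is H\"older continuous. By Corollary~\ref{weak}, $\E_0g(X_n/\sqrt n)\to\int f\,dW$. By \eqref{LLT} and $\lambda\preceq w$, this expectation equals $n^{-\gamma/2}\sum_y\lambda(y)f(y/\sqrt n)+o(1)$.
\end{proof}

\begin{remark}
The polyhedral structure enters the proof of \eqref{LLT} only through \eqref{weakrate}. Thus Theorem~\ref{main} holds for any measurable uniformly elliptic field $a$ whose martingale problem is well posed, and any chain satisfying {\bf O1}, {\bf O3}, {\bf O4} and \eqref{weakrate}.
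\end{remark}

\section{Proof of Theorem \ref{exponent}}\label{proofexp}

\subsection{The general case}

By \eqref{scaling}, $W=r^{\gamma-1}dr\otimes\sigma(d\mathbf u)$ in polar coordinates, for a finite measure $\sigma$ on the unit sphere. Apply $\int L\varphi\,dW=0$ to $\varphi(x)=\psi(|x|^2)$, with $\psi$ smooth, nonincreasing and of compact support. Here $L\varphi=\psi'\tr a+2\psi''\langle ax,x\rangle$. An integration by parts in $r$ gives
\[
\int\tr a\,d\sigma=\gamma\int\langle a\mathbf u,\mathbf u\rangle\,d\sigma,
\]
which is the stated formula. It shows that $\gamma>1$ when $d\ge2$.

Given $\gamma_0>1$, consider the field $\mathbf u\mathbf u^T+\frac{\gamma_0-1}{d-1}(I-\mathbf u\mathbf u^T)$, where $\mathbf u=x/|x|$. It has trace $\gamma_0$ and radial component $1$. It can be approximated uniformly, off $\Sigma$, by fields which are constant on the media of a fine family $\mathcal H$. For these, $\gamma$ is close to $\gamma_0$. Each such field is realized by a walk satisfying {\bf O1}--{\bf O4}, after multiplication by a small constant. Indeed, a positive definite matrix is a finite positive combination of matrices $zz^T$, $z\in\Z^d$, in which all the $e_ie_i^T$ occur.

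\subsection{Kemperman's model}

By uniqueness, a translation parallel to $\Sigma$ multiplies $W$ by a constant. By \eqref{D}, applied to the iterates of the translation, this constant is $1$. So $W$ is the product of Lebesgue measure on $\Sigma$ and a measure $W_1$ on the normal line. The adjoint equation becomes $(\langle a\mathbf n,\mathbf n\rangle W_1)''=0$. A nonnegative affine function on $\R$ is constant, and the claim follows.

\subsection{Four quadrants}

By uniqueness, $W$ is invariant under the symmetries of the square. By Weyl's lemma it has a smooth density $\psi$ in the open first quadrant, which is harmonic in the coordinates $a^{-1/2}x$. These coordinates map the quadrant onto a sector of angle $\vartheta=\arccos(-\varrho)$. Use polar coordinates $(r,\phi)$ in this sector, with $|\phi|<\vartheta/2$. Homogeneity and symmetry give
\[
\psi=c\,r^q\cos(q\phi),\qquad q=\gamma-2,
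\]
and $|q|\vartheta\le\pi$ since $\psi\ge0$.

On the half-axis $\{x_1>0,\ x_2=0\}$, the singular part of $L^*W=0$ is the condition $\partial_2\psi+2\varrho\,\partial_1\psi=0$. In the new coordinates, $\partial_2+\varrho\,\partial_1$ is the inward unit normal derivative and $\partial_1=\partial_r/\sin\vartheta$. The condition thus reads
\[
q\big(\sin\vartheta\,\sin(q\vartheta/2)-\cos\vartheta\,\cos(q\vartheta/2)\big)=0,\qquad\text{that is}\qquad q\cos(\gamma\vartheta/2)=0.
\]
If $q\ne0$, then $\gamma\vartheta=\pi$, because $0<\gamma\vartheta/2<3\pi/2$. If $q=0$, then $W$ is a multiple of Lebesgue measure. As $\sum\partial_i\partial_ja_{ij}=8\varrho\,\delta_0$, this forces $\varrho=0$, and again $\gamma=2=\pi/\vartheta$.

Finally $|q|\vartheta/2=|\pi/2-\vartheta|<\pi/2$, so $\psi(x)\asymp|x|^{\gamma-2}$. Hence $V(x,r)\asymp r^2(|x|+r)^{\gamma-2}$, and \eqref{D} holds with $D=|\gamma-2|$. \qed

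\smallskip
In this example $(|Z^1|,|Z^2|)$ is a reflected Brownian motion in a wedge, and $2-\gamma$ is the parameter of Varadhan and Williams \cite{VW}.

\begin{thebibliography}{99}

\bibitem{Bass} R. F. Bass, \emph{Diffusions and Elliptic Operators}, Springer, 1998.

\bibitem{BP} R. F. Bass and \'E. Pardoux, Uniqueness for diffusions with piecewise constant coefficients, \emph{Probab. Theory Related Fields} 76 (1987), 557--572.

\bibitem{Bre} J. Br\'emont, On homogeneous and oscillating random walks on the integers, \emph{Probab. Surveys} 20 (2023), 87--112.

\bibitem{CEF} M. C. Cerutti, L. Escauriaza and E. B. Fabes, Uniqueness for some diffusions with discontinuous coefficients, \emph{Ann. Probab.} 19 (1991), 525--537.

\bibitem{DW} D. Denisov and V. Wachtel, Random walks in cones, \emph{Ann. Probab.} 43 (2015), 992--1044.

\bibitem{DG} J.-D. Deuschel and X. Guo, Quenched local central limit theorem for random walks in a time-dependent balanced random environment, arXiv:1710.05508.

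\bibitem{EPW} A. Elvey Price, M. Peign\'e and V. Wachtel, Local limit theorem for the Kemperman's oscillating walk, arXiv:2611.30318.

\bibitem{Esc} L. Escauriaza, Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form, \emph{Comm. Partial Differential Equations} 25 (2000), 821--845.

\bibitem{FS} E. B. Fabes and D. W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, \emph{Arch. Rational Mech. Anal.} 96 (1986), 327--338.

\bibitem{GMMW} N. Georgiou, M. V. Menshikov, A. Mijatovi\'c and A. R. Wade, Anomalous recurrence properties of many-dimensional zero-drift random walks, arXiv:1506.08541.

\bibitem{GS} A. Grigor'yan and L. Saloff-Coste, Heat kernel on manifolds with ends, \emph{Ann. Inst. Fourier} 59 (2009), 1917--1997.

\bibitem{Kem} J. H. B. Kemperman, The oscillating random walk, \emph{Stochastic Process. Appl.} 2 (1974), 1--29.

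\bibitem{KM} V. Konakov and E. Mammen, Local limit theorems for transition densities of Markov chains converging to diffusions, \emph{Probab. Theory Related Fields} 117 (2000), 551--587.

\bibitem{Mus} S. Mustapha, Gaussian estimates for spatially inhomogeneous random walks on $\Z^d$, \emph{Ann. Probab.} 34 (2006), 264--283.

\bibitem{PPV} M. Peign\'e, C. Pham and T. D. Vo, A local limit theorem for lattice oscillating random walks, arXiv:2509.15647.

\bibitem{PV} M. Peign\'e and T. D. Vo, A functional limit theorem for lattice oscillating random walk, arXiv:2309.05329.

\bibitem{PPS} Y. Peres, S. Popov and P. Sousi, On recurrence and transience of self-interacting random walks, \emph{Bull. Braz. Math. Soc.} 44 (2013), 841--867.

\bibitem{RF} B. A. Rogozin and S. G. Foss, The recurrency of oscillating random walks, \emph{Teor. Veroyatnost. i Primenen.} 23 (1978), 161--169.

\bibitem{VW} S. R. S. Varadhan and R. J. Williams, Brownian motion in a wedge with oblique reflection, \emph{Comm. Pure Appl. Math.} 38 (1985), 405--443.

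\bibitem{Vys} V. Vysotsky, Stationary switching random walks, arXiv:2403.04620.

\end{thebibliography}

\end{document}
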